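\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{GL^+_3(\R)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{An explicit equivariant framing for lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a trivialisation of the tangent bundle of the lens space
$L(p,q)$ in closed form. Gadgil's formula
$\F(L(p,q))=(q-1)(q^{-1}-1)/4$ for the framing invariant can be read off
from it, for even as well as odd $p$. We also show, by taking a difference
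quotient, that the invariant is well defined without Cerf's theorem. The
result is a short proof of the classification of lens spaces of prime order.
\end{abstract}

\subjclass{Primary: 57M60; 57R25}

\maketitle

Up to homotopy, a trivialisation of the tangent bundle of the oriented
$3$-sphere is described by an integer, which is $0$ for the left-invariant
trivialisation and $1$ for the right-invariant one. If $M=S^3/G$, with $G$ a
finite group acting freely, then each trivialisation of $TM$ lifts to $S^3$
and so gives such an integer. Gadgil~\cite{Ga} showed that its residue modulo
$|G|$ (or modulo $|G|/2$, if $H_1(M,\Z/2\Z)\neq0$) is an invariant $\F(M)$ of
the oriented manifold $M$. His main theorem is that, for odd $p$,
$$\F(L(p,q))=\frac{(q-1)(q^{-1}-1)}{4}\pmod p,$$
with $q$ and its inverse modulo $p$ both represented by odd integers. The
classification of lens spaces of prime order follows.

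In~\cite{Ga} an equivariant trivialisation is built in stages, first on two
circles, then on two discs, and then on the fundamental domain between the
discs. The map comparing it with the left-invariant trivialisation is then
identified, up to homotopy and a correction in each translate of the
fundamental domain, with the join of two power maps of the circle.

We take the idea of using such a join from that proof. Our observation is
that, for suitable exponents, the join itself satisfies the equivariance
condition \emph{exactly}, on the whole sphere. There is then nothing to
extend, deform or correct, and the theorem comes down to a congruence between
the exponents. The parity of $p$ plays no part, and one need not know
beforehand that lens spaces are parallelisable.

The ingredients are classical. Joins of power maps are the usual equivariant
maps in the homotopy classification of lens spaces (see~\cite[\S29]{Co}).
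Rotations of $S^3$ are written as two-sided quaternion multiplications, which
is how Gadgil~\cite{Ga,Ga2} treats the cases $q=\pm1$. The way in which the
left-invariant trivialisation transforms under the torus action is used also
by Prigge~\cite[Lemma~3.1]{Pr} and, for Chern--Simons invariants of lens
spaces, by Moroianu~\cite[Appendix~B]{Mor}. A four-dimensional approach to
framings of quotients of $S^3$, through signature defects and the
$G$-signature theorem, is given by Kirby and Melvin~\cite{KM}.

For $\F(M)$ to be an invariant, orientation-preserving diffeomorphisms of
$S^3$ must fix the homotopy classes of trivialisations. In~\cite{Ga} this is
deduced from their being isotopic to the identity, which in the smooth
category is a deep theorem of Cerf~\cite{Ce}. It also follows from the
signature theorem, by way of the Hirzebruch defect~\cite{KM}. We prove it
directly by deforming tangents to secants. This device comes from Hopf's
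proof of the theorem of turning tangents~\cite{Ho}. The principle behind it,
that the derivative of a compactly supported diffeomorphism becomes
null-homotopic once linearity is forgotten, is familiar in smoothing theory
(compare~\cite{BL}).

Section~\ref{S:defn} sets up the invariant, assuming no result
of~\cite{Ga}. Section~\ref{S:lens} contains the proof of the formula and the
classification.

\section{The framing invariant}\label{S:defn}

A \emph{trivialisation} of an oriented smooth $3$-manifold $M$ will mean a
continuous $\R^3$-valued $1$-form $\tau$ that is an orientation-preserving
isomorphism on each tangent space. Any other trivialisation is $B\tau$ for a
unique map $B\co M\to\GL$.

Regard $S^3$ as the unit quaternions and $\R^3$ as the imaginary quaternions.
The left-invariant trivialisation of $S^3$ is $\theta=x^{-1}dx$. Let
$\Ad\co S^3\to SO(3)$ be the double cover $\Ad(x)\xi=x\xi x^{-1}$, and orient
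$SO(3)$ so that $\Ad$ has degree $2$. Let $R\co\GL\to SO(3)$ be the
Gram--Schmidt retraction, a homotopy equivalence. Then $\pi_3(\GL)=\Z$ is
generated by $\Ad$, and a map $B\co S^3\to\GL$ has class
$[B]=\frac12\deg(R\circ B)$. As in any connected Lie group, base points can
be ignored and pointwise multiplication of maps adds their classes.

\begin{definition}
The \emph{degree} of a trivialisation $\tau=A\theta$ of $S^3$ is the integer
$n(\tau)=[A]$.
\end{definition}

Thus, for maps $B\co S^3\to\GL$ and $f\co S^3\to S^3$,
\begin{equation}\label{E:deg}
n(B\tau)=[B]+n(\tau),\qquad n(f\theta f^{-1})=\deg f,
\end{equation}
where $f^{-1}$ is the pointwise inverse. Taking $f(x)=x$ shows that the
right-invariant trivialisation $dx\,x^{-1}$ has degree $1$. So our sign
agrees with that of~\cite{Ga,Ga2}.

\begin{proposition}\label{P:diffeo}
If $\phi$ is an orientation-preserving diffeomorphism of $S^3$, then
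$n(\phi^*\tau)=n(\tau)$ for every trivialisation $\tau$.
\end{proposition}

\begin{proof}
Write $S^3=\R^3\cup\{\infty\}$, with oriented coordinates $y$ on $\R^3$. Any
two orientation-preserving embeddings of a closed $3$-ball in $S^3$ are
ambient isotopic (this is the elementary disc theorem, valid in all
dimensions~\cite[Chapter~8, \S3]{Hi}). So after an isotopy $\phi$ is the
identity outside a closed ball $D\subset\R^3$. As $D$ is contractible, after
a homotopy $\tau=dy$ on $D$. Then $\phi^*\tau=B\tau$, where $B$ is the
Jacobian matrix of $\phi$ on $\R^3$ and $B(\infty)=I$. We must show that
$[B]=0$.

Let $e=(1,0,0)$. The fibration $\GL\to\R^3\setminus\{0\}$, $A\mapsto Ae$, is
injective on $\pi_3$, as its fibre is homotopy equivalent to a circle. So it
is enough to show that $h_0=Be\co S^3\to\R^3\setminus\{0\}$ is
null-homotopic. For $t>0$, put
$$h_t(y)=\frac{\phi(y+te)-\phi(y)}{t}=\int_0^1B(y+ste)\,e\,ds,
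\qquad h_t(\infty)=e.$$
This never vanishes, because $\phi$ is injective. For $0\le t\le T$ it equals
$e$ outside the $T$-neighbourhood of $D$, so it is a homotopy of maps
$S^3\to\R^3\setminus\{0\}$. Since $|\phi(y)-y|\le\operatorname{diam}D$ for
all $y$, we have $|h_T-e|<1$ once $T>2\operatorname{diam}D$. Then $h_T$ takes
values in a ball that misses $0$, and is null-homotopic.
\end{proof}

Now let $\pi\co S^3\to M$ be an orientation-preserving smooth covering, with
deck group $G$. Put $m=|G|$ if $H_1(M,\Z/2\Z)=0$, as happens when $|G|$ is
odd, and put $m=|G|/2$ otherwise.

\begin{proposition}\label{P:mod}
If $\tau$ and $\tau'$ are trivialisations of $M$, then
$n(\pi^*\tau')\equiv n(\pi^*\tau)\pmod m$.
\end{proposition}

\begin{proof}
Write $\tau'=B\tau$. By~\eqref{E:deg}, the two degrees differ by
$[B\circ\pi]=\frac12|G|\deg(R\circ B)$. If $H_1(M,\Z/2\Z)=0$, then $R\circ B$
lifts through the double cover $\Ad$, so its degree is even.
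\end{proof}

\begin{definition}[Gadgil]
The \emph{framing invariant} $\F(M)\in\Z/m\Z$ is the residue of
$n(\pi^*\tau)$, where $\tau$ is any trivialisation of $M$.
\end{definition}

The choice of $\tau$ does not matter by Proposition~\ref{P:mod}. Nor does the
choice of $\pi$, by Proposition~\ref{P:diffeo}, since two choices differ by
an orientation-preserving diffeomorphism of $S^3$. Hence $\F(M)$ depends only
on the oriented diffeomorphism type of $M$.

\section{The formula for lens spaces}\label{S:lens}

Write points of $S^3$ as $x=z+wj$, with $z,w\in\C$, and let
$\zeta=e^{2\pi i/p}$. For $q$ prime to $p$, the oriented lens space $L(p,q)$
is the quotient of $S^3$ by the cyclic group generated by
$$g(z+wj)=\zeta z+\zeta^qwj.$$
Here $m=p$ if $p$ is odd, and $m=p/2$ if $p$ is even.

\begin{theorem}\label{T:main}
Let $q$ and $r$ be integers with $qr\equiv1\pmod{2p}$. Then $L(p,q)$ has a
trivialisation whose lift to $S^3$ has degree $(q-1)(r-1)/4$. In particular,
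$$\F(L(p,q))=\frac{(q-1)(r-1)}{4}\pmod m.$$
\end{theorem}

\begin{remark}
For odd $p$, the hypothesis says precisely that $q$ and $r$ are odd and are
inverse to each other modulo $p$, so this case is Gadgil's theorem. Every
lens space is covered, since $q$ can always be chosen odd, and is then
invertible modulo $2p$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The integers $a=(1-q)/2$ and $b=(1-r)/2$ satisfy
\begin{equation}\label{E:ab}
a+qb=\frac{1-qr}{2}\equiv0\pmod p.
\end{equation}
Define a continuous map $f\co S^3\to S^3$ by
$$f(se^{i\alpha}+te^{i\beta}j)=se^{ia\alpha}+te^{ib\beta}j,
\qquad s,t\ge0,\quad s^2+t^2=1.$$
We claim that the trivialisation $\tau=f\theta f^{-1}$ is invariant under
$g$. Since $j\zeta=\zeta^{-1}j$, right multiplication by $\zeta^a$ multiplies
the two complex coordinates by $\zeta^a$ and $\zeta^{-a}$, and
$\zeta^{-a}=\zeta^{qb}$ by~\eqref{E:ab}. Therefore
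$$g(x)=\zeta^{1-a}x\,\zeta^{a}\qquad\text{and}\qquad f(g(x))=f(x)\,\zeta^a.$$
The first identity gives $g^*\theta=\zeta^{-a}\theta\,\zeta^a$, and then the
second gives
$$g^*\tau=(f\zeta^a)(\zeta^{-a}\theta\,\zeta^a)(f\zeta^a)^{-1}=\tau.$$
So $\tau$ descends to $L(p,q)$.

By~\eqref{E:deg}, $n(\tau)=\deg f$, and this is $ab=(q-1)(r-1)/4$. Indeed, if
$ab=0$ then $f$ is not onto. Otherwise a point with $s,t>0$ has $|ab|$
preimages, and at each of them $f$ has Jacobian determinant $ab$ in the
coordinates $(s,\alpha,\beta)$.
\end{proof}

As in~\cite{Ga}, we recover the prime order case of Reidemeister's
classification~\cite{Re}.

\begin{corollary}\label{C:class}
Let $p$ be prime. There is an orientation-preserving diffeomorphism
$L(p,q)\to L(p,q')$ if and only if $q'\equiv q^{\pm1}\pmod p$.
\end{corollary}

\begin{proof}
Interchanging $z$ and $w$ preserves the orientation of $S^3$ and induces a
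diffeomorphism $L(p,q)\to L(p,q^{-1})$. For the converse we may take $p$ odd,
as there is only one lens space of order $2$. In the field $\Z/p\Z$, the
theorem reads $4\F(L(p,q))=2-q-q^{-1}$. So if $\F(L(p,q))=\F(L(p,q'))$, then
$$0=qq'\bigl(q+q^{-1}-q'-(q')^{-1}\bigr)=(q-q')(qq'-1),$$
and one of the two factors on the right vanishes.
\end{proof}

\begin{remark}
By theorems of Moise~\cite{Mo} and Munkres~\cite{Mu}, every homeomorphism
between closed smooth $3$-manifolds can be approximated by diffeomorphisms.
Hence, like any invariant of closed oriented smooth $3$-manifolds, $\F$ is
preserved by orientation-preserving homeomorphisms, and
Corollary~\ref{C:class} holds for these too. This is not used anywhere above.
\end{remark}

\end{document}
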